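# A short proof of Sinha's operad model for long knots, by separating hyperplanes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinha proved that the embedding calculus tower of long knots modulo immersions is the totalization tower of the Kontsevich operad. We give a short proof from the definitions. It compares the two sides through a space of arcs equipped with the normal directions of hyperplanes that separate them. The comparison is strictly natural, and it is an equivalence by convexity.

## 1. Introduction

Let $E_m$ be the homotopy fibre of the inclusion of long knots in the $m$-cube into long immersions. Let $T_kE_m$ be its $k$th approximation in embedding calculus, and let $K_m^\bullet$ be the cosimplicial space of the Kontsevich operad. Section 2 recalls the definitions.

**Theorem** (Sinha [S1, Theorem 1.1]). *For every $m\ge1$, the towers $\{T_kE_m\}$ and $\{\widetilde{\mathrm{Tot}}{}^kK_m^\bullet\}$ are connected by a zigzag of maps of towers that are homotopy equivalences at every level $k\ge0$. The inverse limit and the homotopy inverse limit of $\{T_kE_m\}$ are homotopy equivalent to $\widetilde{\mathrm{Tot}}\,K_m^\bullet$.*

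### Previous proofs

Sinha's proof runs through three papers.

- In [S2] he analyses the Fulton–MacPherson compactification as a manifold with corners. He shows that the quotient remembering only positions and directions has the same homotopy type, and finds equations for that quotient.
- In [S3] he starts from Goodwillie's cubical model of punctured knots. He compares it with diagrams of these compactifications, and then with a cosimplicial space.
- In [S1, §§5–6] he builds a parallel model for immersions and takes fibres. He then modifies the result near the ends of the knot so that it maps to $K_m^\bullet$.

Arone and Turchin [AT], and Turchin [Tu], describe the tower for long embeddings of any dimension by derived maps of infinitesimal bimodules. Boavida de Brito and Weiss [BW] describe it by derived maps of operads, which Dwyer and Hess [DH] relate to totalizations. These results are more general. To recover the Theorem from them, one must also compare the Kontsevich operad, with its multiplication, to the little discs or Fulton–MacPherson operad.

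Goodwillie observed that isotopy invariant functors on the interval correspond to cosimplicial spaces [GKW, §5]. Shi [Sh] works this out in detail; see also the introduction of [HE]. This correspondence gives a cosimplicial model whose terms have the right homotopy types, but it does not by itself identify that model with $K_m^\bullet$.

### What is new

The difficulty in the Theorem is coherence. Cutting an arc in two corresponds to doubling a point only up to homotopy. We avoid this by replacing the equation "$u_{ij}$ is the direction from arc $i$ to arc $j$" with an inequality:

> some hyperplane with normal $u_{ij}$ separates arc $i$ from arc $j$.

For monotone arcs this condition is strictly preserved by cutting, and it is convex in the arcs. To my knowledge, the following two parts of the proof are new.

1. A direct, strictly natural comparison of punctured knots with $K_m^\bullet$ (Proposition 3). It replaces the intermediate models of [S3] and [S1].
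2. A proof by convexity that $K_m^n$ has the homotopy type of a configuration space (Lemma 1). The statement is Sinha's, and this proof replaces the appeal to [S2].

The other two steps, Lemmas 2 and 4, are known in substance, and we prove them in full. We use no Fulton–MacPherson compactification, trees, cubical diagrams, theory of polynomial functors, Smale–Hirsch theorem, or homotopy theory of operads. The only results quoted are the textbook facts (F1)–(F4) below.

Two ingredients have precedents. Separation by coordinate hyperplanes underlies the cell decompositions of the little cubes operads [Be]. Replacing embeddings modulo immersions by embeddings with restricted derivative is used in [AT].

## 2. Definitions and standard facts

Fix $m\geq1$. We work in compactly generated spaces.

### Knots

Put $I=[-1,1]$, $Q=(-1,1)^m$ and $e=(0,\dots,0,-1)$. Let $\iota(t)=te$ be the unknot.

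For an open set $U\subset I$ containing $\pm1$, let $\mathrm{Imm}(U)$ be the space of $C^1$ immersions $f\colon U\to I^m$ with $f(\pm1)=\pm e$, $f'(\pm1)=e$, and all other values in $Q$. It has the metrizable topology of $C^1$ convergence on compact sets. Let $\mathrm{Emb}(U)$ be the subspace of embeddings. The final remark of the paper treats variants of these conventions.

Let $E(U)$ be the homotopy fibre of $\mathrm{Emb}(U)\to\mathrm{Imm}(U)$. Its points are pairs $(f,\gamma)$, where $f$ is an embedding and $\gamma$ is a path of immersions from $f$ to $\iota|_U$. Thus $E_m=E(I)$.

Let $\mathcal U_k$ be the poset of open sets $U\subset I$ whose components, from left to right, are
$$U_0,\dots,U_{n+1},\qquad -1\in U_0,\quad 1\in U_{n+1},\quad 0\le n\le k.$$
By definition ([We, §10], [S1, §5]),
$$T_kE_m=\operatorname*{holim}_{\mathcal U_k^{\mathrm{op}}}E .$$

### The Kontsevich cosimplicial space

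Let $C_n\subset Q^n$ be the space of $n$-tuples of distinct points. Define
$$\pi\colon C_n\to (S^{m-1})^{\binom n2},\qquad \pi(x)_{ij}=\frac{x_j-x_i}{|x_j-x_i|}\quad(1\le i<j\le n).$$
The $n$th space $K^n$ of the Kontsevich operad is the closure of the image of $\pi$. The image is unchanged if we use configurations in $\mathbb R^m$, or the opposite sign.

For $u\in K^n$, extend the coordinates to all $0\le i\le j\le n+1$ by setting
$$u_{ij}=e\quad\text{if } i=j,\ \text{ or } i=0,\ \text{ or } j=n+1 .$$
Write $[n]=\{0,\dots,n\}$. For an order-preserving map $\alpha\colon[n]\to[p]$, put
$$\hat\alpha(j)=\#\{a\in[n]:\alpha(a)<j\}\qquad(0\le j\le p+1).$$
The cosimplicial structure map $\alpha_*\colon K^n\to K^p$ is
$$(\alpha_*u)_{ij}=u_{\hat\alpha(i)\,\hat\alpha(j)}. \tag{1}$$
Since $\hat\alpha(0)=0$ and $\hat\alpha(p+1)=n+1$, this formula also holds for the extended coordinates.

This is the cosimplicial space associated to the operad with multiplication $e\in K^2$ [S1, §§3–4]. Codegeneracies forget a point. On $\pi(x)$, the inner cofaces are the limits as $\varepsilon\to0^+$ of inserting $x_i+\varepsilon e$ after $x_i$. The outer cofaces are the limits of adding a first point $-e/\varepsilon$ or a last point $e/\varepsilon$. By continuity, (1) therefore does map $K^n$ into $K^p$.

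Let $\Delta_k\subset\Delta$ be the full subcategory on $[0],\dots,[k]$. As in [S1, §2],
$$\widetilde{\mathrm{Tot}}{}^kK^\bullet=\operatorname*{holim}_{\Delta_k}K^\bullet,\qquad \widetilde{\mathrm{Tot}}\,K^\bullet=\operatorname*{holim}_{\Delta}K^\bullet .$$

### Gaps

If $U\in\mathcal U_k$ has $n+2$ components, then $I\setminus U$ consists of $n+1$ compact intervals, possibly single points. Call them the *gaps* of $U$, and number them $0,\dots,n$ from left to right.

If $V\subset U$, each gap of $U$ lies in a gap of $V$. This gives an order-preserving map $\alpha\colon[n]\to[p]$, and so defines a functor
$$G\colon\mathcal U_k^{\mathrm{op}}\to\Delta_k,\qquad G(U)=[n].$$
The index of a component is the number of gaps to its left. Gap $a$ of $U$ is to the left of $V_j$ exactly when $\alpha(a)<j$. Hence
$$V_j\subset U_{\hat\alpha(j)}. \tag{2}$$

### Standard facts

Homotopy limits are those of Bousfield and Kan: $\operatorname{holim}_{\mathcal C}X=\mathrm{Nat}(B(\mathcal C\downarrow-),X)$.

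**(F1)** An objectwise homotopy equivalence of diagrams induces a homotopy equivalence of homotopy limits. In particular this applies to homotopy fibres.

**(F2)** If $G\colon\mathcal C\to\mathcal D$ is a functor and $B(G\downarrow d)$ is contractible for every $d$, then $\operatorname{holim}_{\mathcal D}X\to\operatorname{holim}_{\mathcal C}(X\circ G)$ is a homotopy equivalence.

**(F3)** If $\mathcal C$ is the union of subcategories $\mathcal C_0\subset\mathcal C_1\subset\cdots$, then $\operatorname{holim}_{\mathcal C}X$ is the inverse limit of the tower of fibrations $\{\operatorname{holim}_{\mathcal C_k}X\}$. Its map to the homotopy limit of this tower is a homotopy equivalence.

These are usually stated with weak equivalences; see [BK, Chapter XI] and [Hi, Theorems 18.5.3 and 19.6.7]. The forms above follow by applying the usual ones to the diagram $\mathrm{Map}(Z,X)$ for every space $Z$. Indeed, $\mathrm{Map}(Z,-)$ commutes with homotopy limits, and a map that is bijective on $\pi_0\mathrm{Map}(Z,-)$ for all $Z$ is a homotopy equivalence.

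**(F4)** The closure of the image of a semialgebraic map is semialgebraic [BCR, §2.2]. A compact semialgebraic subset of a Euclidean space is triangulable [BCR, Theorem 9.2.1], and is therefore a retract of an open neighbourhood [Ha, Theorem A.7].

## 3. From directions to configurations

For $u\in K^n$, let
$$D(u)=\{x\in Q^n:\ \langle x_j-x_i,u_{ij}\rangle>0\ \text{ for }1\le i<j\le n\}.$$
This is a convex subset of $C_n$.

**Lemma 1.** *The map $\pi\colon C_n\to K^n$ has a homotopy inverse $\sigma$ with $\sigma(u)\in D(u)$ for all $u$.*

*Proof.* For $0<\varepsilon\le1$, let $D_\varepsilon(u)\subset D(u)$ be the set of $x\in Q^n$ such that
$$\langle x_j-x_i,u_{ij}\rangle>(1-\varepsilon)\,|x_j-x_i|\qquad\text{for all } i<j .$$
It is convex by the triangle inequality. For $x\in C_n$, these conditions say that $|\pi(x)_{ij}-u_{ij}|^2<2\varepsilon$. So $D_\varepsilon(u)$ is nonempty, because $u$ lies in the closure of $\pi(C_n)$.

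For fixed $x$, the condition $x\in D_\varepsilon(u)$ is open in $u$. Since $K^n$ is compact, there are finitely many configurations $x^a$ and a partition of unity $\{\psi_a\}$ on $K^n$ such that $x^a\in D_\varepsilon(u)$ whenever $\psi_a(u)>0$. Put
$$\sigma(u)=\sum_a\psi_a(u)\,x^a\in D_\varepsilon(u).$$

Both $x$ and $\sigma\pi(x)$ lie in the convex set $D(\pi(x))$. Hence $\sigma\pi\simeq\mathrm{id}$ by a straight-line homotopy.

The map $\pi$ is semialgebraic, so by (F4), $K^n$ is a retract of an open set $N\subset(\mathbb R^m)^{\binom n2}$. Each coordinate of $\pi\sigma(u)$ is within $\sqrt{2\varepsilon}$ of the corresponding coordinate of $u$. For small $\varepsilon$, all the segments from $u$ to $\pi\sigma(u)$ therefore lie in $N$. Retracting them to $K^n$ gives $\pi\sigma\simeq\mathrm{id}$. ∎

## 4. Shrinking arcs

Let $U\in\mathcal U_k$ have components $U_0,\dots,U_{n+1}$. Choose points $t_i\in U_i$, with $t_0=-1$ and $t_{n+1}=1$. For $x\in Q^n$, we always put $x_0=-e$ and $x_{n+1}=e$.

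For $\lambda\ge0$, define
$$\rho_\lambda(s)=\frac{s}{\sqrt{1+\lambda^2s^2}},\qquad r_\lambda(t)=t_i+\rho_\lambda(t-t_i)\quad(t\in U_i).$$
Then $r_\lambda\colon U\to U$ is an embedding that fixes each $t_i$ and has derivative $1$ there. Also $r_0=\mathrm{id}$, and $|\rho_\lambda|<1/\lambda$ for $\lambda>0$.

**Lemma 2.** *The map $\mathrm{ev}\colon E(U)\to C_n$, $(f,\gamma)\mapsto(f(t_1),\dots,f(t_n))$, is a homotopy equivalence.*

*Proof.* Let $L=(\mathbb R^m\setminus0)^n$. Taking values and derivatives at $t_1,\dots,t_n$ gives maps
$$J\colon\mathrm{Emb}(U)\to C_n\times L,\qquad J\colon\mathrm{Imm}(U)\to Q^n\times L .$$
We show that both are homotopy equivalences, starting with the first.

For $(x,v)\in C_n\times L$, put $v_0=v_{n+1}=e$. Let $3\delta(x)$ be the least of the numbers
$$1,\qquad \operatorname{dist}(x_i,\partial I^m)\ \ (1\le i\le n),\qquad |x_i-x_j|\ \ (0\le i<j\le n+1).$$
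Call $f\in\mathrm{Imm}(U)$ with $Jf=(x,v)$ *small* if, for all $i$ and all $t\in U_i$,
$$|f(t)-x_i|<\delta(x)\qquad\text{and}\qquad\langle f'(t),v_i\rangle>0. \tag{3}$$
A small immersion is an embedding, since its arcs lie in disjoint open balls and the $i$th arc is strictly monotone in the direction $v_i$. The small immersions with given $(x,v)$ form a convex set. This set contains the map
$$S(x,v)\colon\ t\mapsto x_i+\rho_\mu(t-t_i)\,v_i\quad(t\in U_i),\qquad \mu=\max_i|v_i|/\delta(x).$$
Thus $S$ is a continuous section of $J$.

The inequalities (3) are open conditions on the pair $(f,t)$, and they hold at $t=t_i$. So $f\circ r_\lambda$ is small for all sufficiently large $\lambda$, locally uniformly in $f$. A partition of unity on $\mathrm{Emb}(U)$ gives a continuous function $\lambda(f)$ such that $f\circ r_{\lambda(f)}$ is small. Deform $f$ through the embeddings $f\circ r_{\tau\lambda(f)}$, $0\le\tau\le1$, and then along the straight line to $SJf$. This shows that $SJ\simeq\mathrm{id}$.

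The same argument works for $\mathrm{Imm}(U)$, with the numbers $|x_i-x_j|$ omitted from the definition of $\delta$.

By (F1), $J$ induces a homotopy equivalence from $E(U)$ to
$$\operatorname{hofib}(C_n\to Q^n)\times\operatorname{hofib}(\mathrm{id}_L).$$
The second factor is contractible. The first projects to $C_n$ by a homotopy equivalence, because $Q^n$ is convex. The composite map to $C_n$ is $\mathrm{ev}$. ∎

## 5. Separated arcs

For $U$ as above, let $W(U)\subset\mathrm{Imm}(U)\times K^n$ be the space of pairs $(f,u)$ satisfying two conditions.

**(a)** $\langle f'(t),e\rangle>0$ for all $t\in U$.

**(b)** For each pair $0\le i<j\le n+1$, there is a real number $c$ such that
$$\langle f(s),u_{ij}\rangle<c<\langle f(t),u_{ij}\rangle\qquad\text{for all } s\in U_i,\ t\in U_j .$$

By (a), $f$ embeds each component of $U$. By (b), any two of the resulting arcs lie in disjoint open half-spaces. So $f$ is an embedding. By (a) again, $\gamma_f(\tau)=(1-\tau)f+\tau\,\iota|_U$ is a path in $\mathrm{Imm}(U)$. We obtain maps
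$$E(U)\xleftarrow{\ q\ }W(U)\xrightarrow{\ \mathrm{pr}\ }K^n,\qquad q(f,u)=(f,\gamma_f),\quad\mathrm{pr}(f,u)=u .$$
Neither $W$ nor these maps depend on the choice of the points $t_i$.

**Proposition 3.** *$W$ is a functor on $\mathcal U_k^{\mathrm{op}}$, and*
$$E\xleftarrow{\ q\ }W\xrightarrow{\ \mathrm{pr}\ }K^\bullet\circ G$$
*are natural transformations and objectwise homotopy equivalences.*

*Proof.* **Naturality.** Let $V\subset U$ induce $\alpha\colon[n]\to[p]$. Send $(f,u)\in W(U)$ to $(f|_V,\alpha_*u)$. Condition (a) persists. To check (b) for a pair $i<j$, use (1) and (2).

- If $\hat\alpha(i)<\hat\alpha(j)$, the number $c$ for the pair $U_{\hat\alpha(i)},U_{\hat\alpha(j)}$ also works for $V_i,V_j$.
- If $\hat\alpha(i)=\hat\alpha(j)$, then $(\alpha_*u)_{ij}=e$, and $V_i$ and $V_j$ lie in one component of $U$. Take a point $b$ of that component strictly between them. By (a), $c=\langle f(b),e\rangle$ works.

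So $W$ is a subfunctor of $\mathrm{Imm}\times(K^\bullet\circ G)$. The formulas for $q$ and $\mathrm{pr}$ commute with restriction.

**The map $\mathrm{pr}$ is a homotopy equivalence.** For fixed $u$, the maps $f$ with $(f,u)\in W(U)$ form a convex set: for (b), take the corresponding convex combination of the numbers $c$. It therefore suffices to find a continuous section of $\mathrm{pr}$, since straight lines in the fibres then deform $W(U)$ onto its image.

Let $x=\sigma(u)$, with $\sigma$ as in Lemma 1. The numbers
$$\langle x_j-x_i,u_{ij}\rangle\ \ (0\le i<j\le n+1),\qquad\operatorname{dist}(x_i,\partial I^m)\ \ (1\le i\le n)$$
are all positive. When $i=0$ or $j=n+1$, this holds because $u_{ij}=e$ and $x\in Q^n$. By compactness of $K^n$, they all exceed some $2\eta>0$ independent of $u$. Put
$$f_u(t)=x_i+\rho_{1/\eta}(t-t_i)\,e\qquad(t\in U_i).$$
The $i$th arc of $f_u$ stays within distance $\eta$ of $x_i$. So $f_u$ lies in $\mathrm{Imm}(U)$, satisfies (a), and satisfies (b) with $c=\frac12\langle x_i+x_j,u_{ij}\rangle$. Thus $u\mapsto(f_u,u)$ is a continuous section.

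**The map $q$ is a homotopy equivalence.** Let $(f,u)\in W(U)$. By (b), the configuration $(f(t_1),\dots,f(t_n))$ lies in the convex set $D(u)\subset C_n$. So does $\sigma(u)$. The straight line between them gives a homotopy
$$\mathrm{ev}\circ q\simeq\sigma\circ\mathrm{pr}.$$
Since $\mathrm{ev}$, $\sigma$ and $\mathrm{pr}$ are homotopy equivalences, so is $q$. ∎

## 6. From open sets to the simplex category

The last lemma is the part of Goodwillie's correspondence that we need.

**Lemma 4.** *For $0\le p\le k$, the functor $G\colon\mathcal U_k^{\mathrm{op}}\to\Delta_k$ has $B(G\downarrow[p])$ contractible.*

*Proof.* An object of $P=G\downarrow[p]$ is a set $U\in\mathcal U_k$ with an order-preserving labelling of its gaps by elements of $[p]$. Let $A_a$ be the union of the gaps labelled $a$. This identifies $P$ with the poset, under termwise inclusion, of tuples $A=(A_0,\dots,A_p)$ such that:

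- each $A_a$ is a finite, possibly empty, union of compact intervals in $(-1,1)$;
- $A_a$ lies strictly to the left of $A_{a'}$ whenever $a<a'$;
- the total number of components is between $1$ and $k+1$.

Let $F\subset P$ be a finite subposet. Choose $b\in(-1,1)$ to the right of all the sets occurring in $F$. For $A\in F$, take convex hulls to define
$$h(A)=\bigl(\operatorname{conv}A_0,\ \dots,\ \operatorname{conv}A_{p-1},\ \operatorname{conv}(A_p\cup\{b\})\bigr).$$
These hulls are still disjoint and in order, and they have at most $p+1\le k+1$ components. So $h\colon F\to P$ is an order-preserving map, and
$$A\ \le\ h(A)\ \ge\ (\emptyset,\dots,\emptyset,\{b\}).$$
Comparable order-preserving maps induce homotopic maps of classifying spaces. Hence $BF\to BP$ is null-homotopic.

Every map from a sphere to the nonempty CW complex $BP$ lands in some $BF$. So $BP$ is contractible. ∎

**Proof of the Theorem.** Consider the maps
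$$T_kE_m=\operatorname*{holim}_{\mathcal U_k^{\mathrm{op}}}E\ \xleftarrow{\ q\ }\ \operatorname*{holim}_{\mathcal U_k^{\mathrm{op}}}W\ \xrightarrow{\ \mathrm{pr}\ }\ \operatorname*{holim}_{\mathcal U_k^{\mathrm{op}}}(K^\bullet\circ G)\ \xleftarrow{\ G^*\ }\ \operatorname*{holim}_{\Delta_k}K^\bullet=\widetilde{\mathrm{Tot}}{}^kK^\bullet .$$
The first two are homotopy equivalences by Proposition 3 and (F1). The third is one by Lemma 4 and (F2).

The definitions of $W$, $q$, $\mathrm{pr}$ and $G$ do not involve $k$. So these maps commute strictly with restriction from level $k$ to level $k-1$, and they form a zigzag of towers. By (F3), (F1) and (F3) in turn,
$$\lim_kT_kE_m\ \simeq\ \operatorname*{holim}_kT_kE_m\ \simeq\ \operatorname*{holim}_k\widetilde{\mathrm{Tot}}{}^kK^\bullet\ \simeq\ \widetilde{\mathrm{Tot}}\,K^\bullet .\qquad∎$$

**Remark on conventions.** By (F1), two versions of $\mathrm{Emb}\to\mathrm{Imm}$ give equivalent towers if one includes into the other by homotopy equivalences on the sets $U\in\mathcal U_k$. The proof of Lemma 2 applies verbatim to $C^\infty$ maps, and to injective immersions in place of embeddings. So these changes make no difference.

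One may also allow arcs to touch $\partial I^m$, which [S1] does not exclude. The resulting larger spaces deform into ours, by deformations that preserve our subspaces. For immersions, shrink the two end arcs with $r_\lambda$ as in Lemma 2, and scale the other arcs towards the origin. For embeddings, compose with the self-embeddings of $I^{m-1}\times I$ given by
$$(y,z)\longmapsto\Bigl(\bigl(1-\tfrac\tau2\bigr)y,\ \bigl(1-\tfrac{\tau|y|^2}{2m}\bigr)z\Bigr),\qquad0\le\tau\le1 .$$
These fix the unknot pointwise, and for $\tau>0$ they carry $I^m\setminus\{\pm e\}$ into $Q$.
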